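\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\co}{{\mathrm c}}
\newcommand{\de}{{\mathrm d}}
\newcommand{\pa}{\partial}
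\newcommand{\Eo}{E_{\mathrm{out}}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Span}{Span}

\title[Sharp channels of energy in even dimensions]{Sharp channels of energy for the linearised energy critical wave equation in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the energy radiated outside the light cone by solutions of the energy critical wave equation linearised at the ground state, in all even dimensions $N\geq4$ and without symmetry. It is the squared distance, in an explicit Hilbert norm, from the data to a space of non-radiative data which we classify. For radial data, this replaces the logarithmic loss in the estimates of \cite{CDKM,CH} by its square root, which is optimal. For non-radial data the analogous estimates are false, because each spherical harmonic of degree at least two carries a resonance. We also prove a two-sided estimate around a multisoliton.
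\end{abstract}

\maketitle

\section{Introduction and results}

Linearising $\pa_t^2u-\Delta u=|u|^{\frac4{N-2}}u$ at its ground state $W$ gives the equation
\begin{equation}\label{LW}
\left\{\begin{aligned}
&\pa_t^2u-\Delta u+Vu=0,\\
&(u,\pa_tu)|_{t=0}=\bu=(u_0,u_1)\in\HH=\dot H^1\times L^2(\R^N),
\end{aligned}\right.
\end{equation}
with
$$
V=-\frac{N+2}{N-2}W^{\frac4{N-2}},\qquad W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}.
$$
Channels of energy estimates describe how much of $\bu$ is seen by the outer energy
$$
\Eo=\sum_\pm\lim_{t\to\pm\infty}\int_{|x|>|t|}|\nabla_{t,x}u(t,x)|^2dx .
$$
The kernel of $-\Delta+V$ in $\dot H^1$ is known \cite{Rey} to be
\begin{equation}\label{kernel}
\ZZ=\Span(\Lambda W,\pa_{x_1}W,\dots,\pa_{x_N}W),\qquad \Lambda W=x\cdot\nabla W+\tfrac{N-2}2W,
\end{equation}
and $\Eo=0$ for data in $(\ZZ\times\ZZ)\cap\HH$. When $N$ is odd, Duyckaerts, Kenig and Merle \cite{DKM20} proved, without symmetry, that $\sqrt{\Eo}$ controls the distance in $\HH$ from $\bu$ to this space. Their result is an ingredient of the radial soliton resolution in odd dimensions \cite{DKM23}.

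When $N$ is even, such a bound already fails for free waves \cite{CKS}. For $N=6$ and radial data, Collot, Duyckaerts, Kenig and Merle \cite{CDKM} obtained the substitute
\begin{equation}\label{old}
\|v_1\|_{L^2}+\sup_{R>0}\frac{\|\nabla v_0\|_{L^2(R<|x|<2R)}}{\langle\log R\rangle}\lesssim\sqrt{\Eo},
\end{equation}
where $(v_0,v_1)$ is the component of $\bu$ orthogonal in $\HH$ to $\KK=\Span((\Lambda W,0),(0,\Lambda W))$. They showed that some loss is unavoidable. They also gave a version around a multisoliton, used for the soliton resolution in \cite{CDKM6}, and an analogue of \eqref{old} for $N=8$. Contreras Hip \cite{CH} extended these radial estimates, with the same loss, to all even $N\geq8$.

Our purpose is to find the quantity to which $\Eo$ is equivalent, for arbitrary data. \emph{From now on $N\geq4$ is even.} For $\bu\in\HH_{\rm loc}=(H^1_{\rm loc}\times L^2_{\rm loc})(\R^N\setminus\{0\})$ we set
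$$
\|\bu\|_A^2=\int_A\Big(|\nabla u_0|^2+\frac{u_0^2}{|x|^2}+u_1^2\Big)dx,\qquad A_k=\{e^k<|x|<e^{k+1}\},
$$
and we introduce the dilations and the involution
$$
U_s\bu=\big(e^{\frac{N-2}2s}u_0(e^sx),\,e^{\frac N2s}u_1(e^sx)\big),\qquad
\II\bu=(-1)^{\frac N2-1}\big(u_0(-x),-u_1(-x)\big).
$$
We call $\bu^\co=\frac12(\bu-\II\bu)$ and $\bu^\de=\frac12(\bu+\II\bu)$ the coercive and degenerate parts of $\bu$. For radial data, $\bu^\de$ is $(u_0,0)$ if $N\equiv2\bmod4$ and $(0,u_1)$ if $N\equiv0\bmod 4$. Let $X$ be the space of those $\bu\in\HH_{\rm loc}$ for which
\begin{equation}\label{defX}
\|\bu\|_X^2=[\bu]^2+\|\bu\|_{A_0}^2,\qquad [\bu]^2=\int_0^1\|\bu-\II U_s\bu\|_{\R^N}^2\,ds,
\end{equation}
is finite. It is a Hilbert space in which $\HH$ is dense. The seminorm $[\bu]$ measures the energy of $\bu^\co$, but only the variation of $\bu^\de$ from one scale to the next. By finite speed of propagation, data in $X$ generate solutions on $\Omega=\{|x|>|t|\}$. We fix an orthonormal basis $\mathcal Y$ of $L^2(\Sp)$ made of real spherical harmonics.

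\begin{theorem}[Channels of energy around the ground state]\label{th:main}
Let $N\geq4$ be even.
\begin{itemize}
\item[(i)] Let $Y\in\mathcal Y$ have degree $\ell\geq2$. Up to a constant factor, there is exactly one nonzero $\Theta_Y\in X$ whose solution on $\Omega$ has the form $p(t,|x|)Y(x/|x|)$ with $p$ a polynomial in $t$. The degree of $p$ is $\ell+\frac N2-1$, and $\Theta_Y$ has infinite energy both near the origin and near infinity.
\item[(ii)] One has $\ZZ\times\ZZ\subset X$. Let $\NN$ be the closed subspace of $X$ spanned by $\ZZ\times\ZZ$ and the $\Theta_Y$. There is $C>0$ such that every solution of \eqref{LW} satisfies
\begin{equation}\label{main}
C^{-1}\,d_X(\bu,\NN)\leq\sqrt{\Eo}\leq C\,d_X(\bu,\NN).
\end{equation}
\end{itemize}
\end{theorem}

In particular, the only finite energy data with $\Eo=0$ are those of $(\ZZ\times\ZZ)\cap\HH$. For radial data the resonances $\Theta_Y$ play no role, and we obtain the optimal form of \eqref{old}. Let $\Pi$ be the orthogonal projection onto $\KK$, taken in $\HH$ if $N\geq6$, and in $X$ if $N=4$ (in which case $\Lambda W\notin L^2$).

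\begin{corollary}[The optimal loss for radial data]\label{co:radial}
If $\bu\in\HH$ is radial and $\bv=\bu-\Pi\bu$, then $\Eo\approx\|\bv\|_X^2$. Consequently
\begin{equation}\label{radial}
\|\bv^\co\|_\HH^2+\sup_{R>0}\int_{R<|x|<2R}\frac{|\nabla v_0|^2+v_1^2}{\langle\log R\rangle}\,dx+\int_{\R^N}\frac{|\nabla v_0|^2+v_1^2}{\langle\log|x|\rangle^2}\,dx\lesssim\Eo .
\end{equation}
For every $R$ with $|\log R|$ large, there are radial data with $\int_{R<|x|<2R}(|\nabla v_0|^2+v_1^2)\gtrsim|\log R|\,\Eo>0$.
\end{corollary}

Thus $\langle\log R\rangle$ can be replaced in \eqref{old} by $\langle\log R\rangle^{1/2}$, and by nothing of smaller order. Without symmetry, the coercive part is still controlled, but no choice of weight and of finitely many orthogonality conditions can save \eqref{old}.

\begin{corollary}[Non-radial data]\label{co:nonradial}
\textup{(i)} Every solution of \eqref{LW} satisfies $d_\HH\big(\bu^\co,(\ZZ\times\ZZ)\cap\HH\big)\lesssim\sqrt{\Eo}$.

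\textup{(ii)} Let $E$ be a subspace of finite codimension of $\dot H^1\times\{0\}$, or of $\{0\}\times L^2$, and let $0<a<b$. There is a sequence of data in $E$ along which $\int_{a<|x|<b}(|\nabla u_0|^2+u_1^2)=1$ and $\Eo\to0$.
\end{corollary}

We now turn to multisolitons. Given $\bl=(\lambda_1,\dots,\lambda_J)$ with $\lambda_1>\dots>\lambda_J>0$, consider
\begin{equation}\label{LM}
\pa_t^2u-\Delta u+V_\bl u=0,\qquad (u,\pa_tu)|_{t=0}=\bu\in\HH,\qquad V_\bl(x)=\sum_{j=1}^J\frac1{\lambda_j^2}V\Big(\frac x{\lambda_j}\Big),
\end{equation}
and set
$$
\gamma=\max_{1\leq j<J}\frac{\lambda_{j+1}}{\lambda_j},\qquad \bu^{[j]}=U_{\log\lambda_j}\bu,\qquad\|\bu\|_{X_\bl}^2=\sum_{j=1}^J\|\bu^{[j]}\|_X^2 .
$$
By Lemma \ref{le:X} below we have, uniformly in $\bl$ and $R$,
\begin{equation}\label{Xlambda}
\|\bu^\co\|_\HH+\frac{\|\bu\|_{\{R<|x|<2R\}}}{\min_j\langle\log(R/\lambda_j)\rangle^{1/2}}\lesssim\|\bu\|_{X_\bl}\lesssim\|\bu\|_\HH .
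\end{equation}
Let $\Pi_\NN$ be the orthogonal projection onto $\NN$ in $X$.

\begin{theorem}[Channels of energy around a multisoliton]\label{th:multi}
Let $N\geq4$ be even and $J\geq1$. There are $\gamma^*,C>0$ such that, if $\gamma\leq\gamma^*$, every solution of \eqref{LM} satisfies
$$
C^{-1}\|\bu\|_{X_\bl}\leq\sqrt{\Eo}+\sum_{j=1}^J\|\Pi_\NN\bu^{[j]}\|_X\leq C\|\bu\|_{X_\bl}.
$$
\end{theorem}

\begin{corollary}[Radial data around a multisoliton]\label{co:multi}
Let $N\geq6$ be even and $\theta=\min(2,\frac N2-2)$. Let $\bu\in\HH$ be radial, and let $\bv$ be its component orthogonal in $\HH$ to all the spaces $U_{-\log\lambda_j}\KK$. If $\gamma$ is small enough (depending on $N$ and $J$), then
$$
\|\bv\|_{X_\bl}\lesssim\sqrt{\Eo}+\gamma^\theta\|\bu\|_{X_\bl},\qquad \sqrt{\Eo}\lesssim\|\bv\|_{X_\bl}+\gamma^\theta\|\bu\|_{X_\bl}.
$$
\end{corollary}

In view of \eqref{Xlambda}, this improves both the left-hand side and the error term of the multisoliton estimates of \cite{CDKM,CH}.

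\begin{remark}
Propositions \ref{pr:general} and \ref{pr:multi} give the two-sided estimates for every potential $Q(t,x)$ that is $O(\langle x\rangle^{-4})$ on $\Omega$, with $\NN$ replaced by the space $\NN_Q$ of non-radiative data in $X$. This covers the linearisation at translates and Lorentz transforms of $W$. However, we compute $\NN_Q$ only for $Q=V$. We do not treat the shifted regions $\{|x|>R+|t|\}$.
\end{remark}

The proofs start from the formula of C\^ote and Laurent \cite{CL} for the outer energy of free waves (see also \cite{CKS,Delort}), which we rewrite as an average over dilations. The seminorm $[\,\cdot\,]$ is suggested by the counter-example of \cite[Appendix A]{CDKM}, whose outer energy is bounded above by the squared differences of dyadic coefficients. We also borrow from \cite{CDKM} the dyadic treatment of the potential term. The combination of compactness with a rigidity result in each spherical harmonic comes from \cite{DKM20}, and the polynomial structure of non-radiative waves appears in \cite{KLLS,DKM20,CL,CDKMc}. The main new point is that, on $X$, the free radiation map is onto and the potential is a compact perturbation. Estimate \eqref{main} and the existence of the resonances then follow from Fredholm theory.

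Section \ref{se:free} studies the space $X$ and free waves. Theorem \ref{th:main} is proved in Section \ref{se:one} and Theorem \ref{th:multi} in Section \ref{se:multi}, together with the estimates in their corollaries. The counter-examples are constructed in Appendix \ref{ap:counter}, and Appendix \ref{ap:inter} contains an interaction estimate.

\section{The space $X$ and free waves}\label{se:free}

Functions are real-valued. We write $r=|x|$, $\omega=x/r$, $\sigma=\log r$ and $a_k=a_k(\bu)=\|\bu\|_{A_k}$. The norm of $\HH$ is $(\|\nabla u_0\|_{L^2}^2+\|u_1\|_{L^2}^2)^{1/2}$. By Hardy's inequality it is equivalent to $\|\cdot\|_{\R^N}$, and $\HH=\{\bu\in\HH_{\rm loc}:\|\bu\|_{\R^N}<\infty\}$. The operators $U_s$ and $\II$ commute and are isometries for both norms. For a function $\psi$ of $\sigma$ we have $\|\psi\bu\|_A\lesssim\sup_A(|\psi|+|\psi'|)\|\bu\|_A$, and
\begin{equation}\label{product}
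(1-\II U_s)(\psi\bu)=\psi\,(1-\II U_s)\bu+\big(\psi(\sigma)-\psi(\sigma+s)\big)\II U_s\bu .
\end{equation}
We fix $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\chi_n=\chi(\sigma/n)$. Finally, $X_0$ denotes the space of homogeneous degenerate data, that is, of those $\bh\in\HH_{\rm loc}$ such that $U_s\bh=\II\bh=\bh$ for all $s$.

\begin{lemma}\label{le:X}
Let $\bu\in X$.
\begin{itemize}
\item[(i)] $\|\bu^\co\|_{\R^N}\lesssim[\bu]$, and $\|\bu^\de-U_s\bu^\de\|_{\R^N}\lesssim\langle s\rangle[\bu]$ for all $s\in\R$.
\item[(ii)] $\sup_k\langle k\rangle^{-1}a_k^2+\sum_k\langle k\rangle^{-2}a_k^2\lesssim\|\bu\|_X^2$, and $a_k^2=o(|k|)$ as $|k|\to\infty$.
\item[(iii)] $X$ is complete, $\HH$ embeds continuously in $X$, and $\chi_n\bu\to\bu$ in $X$.
\item[(iv)] $d_X(\bu,X_0)\approx[\bu]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two parts being orthogonal on every annulus,
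$$
[\bu]^2=\int_0^1\Big(\|(1+U_s)\bu^\co\|_{\R^N}^2+\|(1-U_s)\bu^\de\|_{\R^N}^2\Big)ds .
$$
Apply the identity $2=(1+U_a)-U_a(1+U_b)+(1+U_{a+b})$ to $\bu^\co$ and average over $a,b\in(0,\frac12)$. This gives the first bound. For $0\leq s\leq\frac12$, apply $1-U_s=(1-U_a)-U_s(1-U_{a-s})$ to $\bu^\de$ and average over $a\in(\frac12,1)$. This gives the second bound for these $s$, and the group law gives it for all $s$.

(ii) Since $|a_{k+1}-a_k|\leq\|U_1\bu-\bu\|_{A_k}$, (i) yields $\sum_k|a_{k+1}-a_k|^2\lesssim[\bu]^2$. The claims follow from the Cauchy--Schwarz and discrete Hardy inequalities.

(iii) By (ii), a Cauchy sequence in $X$ converges in $\HH_{\rm loc}$, and then in $X$ by Fatou's lemma. The embedding is clear. Take $\psi=1-\chi_n$ in \eqref{product}. The first term tends to $0$ in $L^2((0,1),\HH)$ by dominated convergence. The squared norm of the second is $\lesssim n^{-2}\sum_{|k|\leq2n+2}a_k^2$, which tends to $0$ by (ii).

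(iv) If $\bh\in X_0$ then $[\bu-\bh]=[\bu]$. So it suffices, by (i), to find $\bh\in X_0$ with $\|\bu^\de-\bh\|_{A_0}\lesssim[\bu]$. Write $\bu^\de=(r^{1-N/2}f(\sigma,\omega),r^{-N/2}g(\sigma,\omega))$. In these variables $U_s$ is a translation, and $\|\cdot\|_{A_k}$ is equivalent to the norm of $H^1\times L^2((k,k+1)\times\Sp)$. Denote by a bar the average over $\sigma\in(0,1)$, and let $\bh=(r^{1-N/2}\bar f,r^{-N/2}\bar g)$. For each $F\in\{f,\nabla_\omega f,\pa_\sigma f,g\}$,
$$
\|F-\bar F\|_{L^2((0,1)\times\Sp)}^2\leq\int_0^1\!\!\int_0^1\|F(\sigma)-F(\sigma')\|_{L^2(\Sp)}^2d\sigma\,d\sigma'\lesssim[\bu]^2 .
$$
It remains to bound $\overline{\pa_\sigma f}=f(1)-f(0)$. This is a trace of $f(\cdot+1)-f$, so its $L^2(\Sp)$ norm is $\lesssim[\bu]$ by (i).
\end{proof}

We use two known facts about the free wave $u_F$ with data $\bu\in\HH$. First (\cite{Fr}, \cite{DKM19}, \cite[Theorem 1.1]{CL}), there is a bijective isometry $T_+:\HH\to L^2(\R\times\Sp)$, the radiation field, such that
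\begin{equation}\label{radiation}
\nabla_{t,x}u_F(t,x)-\tfrac1{\sqrt2}\,r^{-\frac{N-1}2}(T_+\bu)(r-t,\omega)\,(1,-\omega)\longrightarrow0\quad\text{in }L^2(\R^N),\quad t\to+\infty .
\end{equation}
Let $T_-\bu=T_+(u_0,-u_1)$ and $\GG=L^2((0,\infty)\times\Sp)^2$. We denote by $\RR_0\bu\in\GG$ the restriction of $(T_+\bu,T_-\bu)$ to $(0,\infty)\times\Sp$. Then $\|\RR_0\bu\|_\GG^2$ is the outer energy of $u_F$. Second, by \cite[Proposition 1.8]{CL}, written with the unitary Fourier transform,
\begin{multline}\label{CLformula}
\|\RR_0\bu\|_\GG^2=\|\bu\|_\HH^2\\
+\frac{(-1)^{\frac N2}}\pi\operatorname{Re}\int_{\Sp}\!\int_0^\infty\!\!\!\int_0^\infty(\rho\rho')^{\frac{N-1}2}\,\frac{\rho\rho'\,\overline{\hat u_0(\rho\omega)}\hat u_0(-\rho'\omega)-\overline{\hat u_1(\rho\omega)}\hat u_1(-\rho'\omega)}{\rho+\rho'}\,d\rho\,d\rho'd\omega .
\end{multline}

\begin{proposition}[Channels of energy for free waves]\label{pr:free}
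For $\bu\in\HH$,
\begin{equation}\label{freeid}
\|\RR_0\bu\|_\GG^2=\frac1{4\pi}\int_\R\|\bu-\II U_s\bu\|_\HH^2\,\frac{ds}{\cosh(s/2)} .
\end{equation}
The map $\RR_0$ extends to a bounded operator from $X$ \emph{onto} $\GG$, with $\|\RR_0\bu\|_\GG\approx[\bu]$ and $\ker\RR_0=X_0$.
\end{proposition}

\begin{proof}
Substitute $\rho'=e^{-s}\rho$ in \eqref{CLformula}. The measure $(\rho\rho')^{\frac{N-1}2}(\rho+\rho')^{-1}d\rho'$ becomes $\rho^{N-1}e^{-Ns/2}(2\cosh\frac s2)^{-1}ds$. By Plancherel's theorem,
$$
\|\RR_0\bu\|_\GG^2=\|\bu\|_\HH^2-\int_\R\frac{\langle\bu,\II U_s\bu\rangle_\HH}{2\pi\cosh(s/2)}\,ds .
$$
This is \eqref{freeid}, because $\int_\R ds/\cosh(s/2)=2\pi$. By Lemma \ref{le:X}(i), the right-hand side of \eqref{freeid} is comparable to $[\bu]^2$. Hence $\RR_0$ extends to $X$ by density. By Lemma \ref{le:X}(iv), its kernel is $X_0$ and its range is closed.

Let $(g_+,g_-)\in\GG$ be orthogonal to $\RR_0\HH$, and extend $g_\pm$ by zero to $\R\times\Sp$. Then $\bv=T_+^*g_+$ equals $-T_-^*g_-$. Therefore $\RR_0\bv=(g_+,-g_-)$ and $\|\RR_0\bv\|_\GG^2=2\|\bv\|_\HH^2$. In \eqref{freeid} this forces $\II U_s\bv=-\bv$ for all $s$. As $U_s\bv\rightharpoonup0$ in $\HH$ when $s\to\infty$, we get $\bv=0$, so $g_\pm=0$. Thus $\RR_0$ is onto.
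\end{proof}

\section{Channels of energy around the ground state}\label{se:one}

\subsection{General potentials}

A measurable function $Q(t,x)$ is called \emph{admissible} if $|Q|\lesssim\langle x\rangle^{-4}$ on $\Omega$. Solutions on $\Omega$ do not depend on the values of the potential or of the source elsewhere, so we always set these to zero outside $\Omega$. Then $Q\in L^1L^N=L^1_t(\R,L^N_x)$. By the H\"older, Sobolev and Gr\"onwall inequalities, the solution of $\pa_t^2u-\Delta u+Qu=f$ with data $\bu\in\HH$ satisfies
\begin{equation}\label{energy}
\sup_t\|(u,\pa_tu)(t)\|_\HH\leq e^{C\|Q\|_{L^1L^N}}\big(\|\bu\|_\HH+\|f\|_{L^1L^2}\big).
\end{equation}
We denote by $S_Q\bu$ the solution with $f=0$. Take a smooth partition of unity $\phi_k=\phi(\sigma-k)$, $k\in\mathbb Z$, with $\phi$ supported in $(-1,1)$. For $\bu\in\HH_{\rm loc}$, the solution on $\Omega$ is the locally finite sum $S_Q\bu=\sum_kS_Q(\phi_k\bu)$.

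\begin{lemma}[Compactness of the potential term]\label{le:compact}
Let $P,Q,Q_n$ be admissible, with $Q$ and the $Q_n$ of norm at most $M$ in $L^1L^N$.
\begin{itemize}
\item[(i)] $\|PS_Q\bu\|_{L^1L^2}\leq C_{P,M}\|\bu\|_X$.
\item[(ii)] If $\bu_n\rightharpoonup\bu$ weakly in $X$ and $Q_n\to Q$ uniformly on compact subsets of $\Omega$, then $PS_{Q_n}\bu_n\to PS_Q\bu$ strongly in $L^1L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\Omega$, the function $S_Q(\phi_k\bu)$ is supported in $\Omega_k=\Omega\cap\{e^{k-1}-|t|\leq r\leq e^{k+1}+|t|\}$. If $k\geq0$, then $r\geq\max(|t|,e^{k-2})$ on $\Omega_k$, so $\|P\ind_{\Omega_k}\|_{L^1L^N}\lesssim e^{-2k}$. If $k<0$, the section of $\Omega_k$ at time $t$ has measure $\lesssim e^k\langle t\rangle^{N-1}$, and $|P|\lesssim\langle t\rangle^{-4}$ there, so $\|P\ind_{\Omega_k}\|_{L^1L^N}\lesssim e^{k/N}$. By \eqref{energy} and Lemma \ref{le:X}(ii),
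\begin{equation}\label{dyadic}
\|PS_Q(\phi_k\bu)\|_{L^1L^2}\lesssim e^{-|k|/N}\langle k\rangle^{1/2}\|\bu\|_X ,
\end{equation}
which is summable in $k$.

(ii) As \eqref{dyadic} holds uniformly for the $Q_n$, we may treat each $k$ separately, and so assume that $\bu_n\rightharpoonup\bu$ in $\HH$. The solutions are then bounded in $L^\infty L^{\frac{2N}{N-2}}$. We may therefore replace $P$ by $P\ind_K$, where $K=\{|t|+\varepsilon\leq r\leq\varepsilon^{-1}-|t|\}$, since $P\ind_K\to P$ in $L^1L^N$ as $\varepsilon\to0$. On $K$, the difference $S_{Q_n}\bu_n-S_Q\bu_n$ coincides with the solution of
$$
\pa_t^2z-\Delta z+Q_nz=\ind_K(Q-Q_n)S_Q\bu_n
$$
with zero data, which tends to $0$ in $L^\infty\dot H^1$ by \eqref{energy}. Finally, for each $t$, $S_Q\bu_n(t)\to S_Q\bu(t)$ weakly in $\dot H^1$, hence strongly in $L^2_{\rm loc}$. Dominated convergence in $t$ concludes the proof.
\end{proof}

Let $\mathbf S(t)$ be the free wave group on $\HH$. For $f\in L^1L^2$, let $\DD f\in\GG$ be the restriction to $(0,\infty)\times\Sp$ of the pair $T_\pm\int_0^{\pm\infty}\mathbf S(-t)(0,f(t))\,dt$. The map $\DD:L^1L^2\to\GG$ is bounded. We define
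\begin{equation}\label{defR}
\RR_Q\bu=\RR_0\bu-\DD(QS_Q\bu)\quad(\bu\in X),\qquad\NN_Q=\ker\RR_Q .
\end{equation}
Suppose $\bu\in\HH$ and $u=S_Q\bu$. By Duhamel's formula, \eqref{radiation} holds in $L^2(r>t)$ for $u(t)$ and for $u(-t)$, with the two components of $\RR_Q\bu$ as profiles. In particular $\Eo$ is well defined and equals $\|\RR_Q\bu\|_\GG^2$.

\begin{proposition}[Channels of energy for an admissible potential]\label{pr:general}
If $Q$ is admissible, then $\RR_Q-\RR_0:X\to\GG$ is compact, and $\|\RR_Q\bu\|_\GG\approx d_X(\bu,\NN_Q)$ on $X$. If moreover $\CC$ is a bounded operator from $X$ to a Hilbert space which is bounded below on $\NN_Q$, then
\begin{equation}\label{withC}
\|\bu\|_X\approx\|\RR_Q\bu\|_\GG+\|\CC\bu\| .
\end{equation}
\end{proposition}

\begin{proof}
Compactness is Lemma \ref{le:compact} with $P=Q_n=Q$. By Proposition \ref{pr:free}, $\RR_0$ has a bounded right inverse $B$. Then $\RR_QB$ is a compact perturbation of the identity of $\GG$, so its range is closed and of finite codimension. The range of $\RR_Q$ contains it, and is therefore closed. The open mapping theorem gives the first equivalence. For \eqref{withC}, write $\bu=\Theta+\bv$ with $\Theta\in\NN_Q$ and $\|\bv\|_X\lesssim\|\RR_Q\bu\|_\GG$, and note that $\|\Theta\|_X\lesssim\|\CC\Theta\|\lesssim\|\CC\bu\|+\|\bv\|_X$.
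\end{proof}

\subsection{Rigidity of non-radiative solutions}

We now compute $\NN_V$. For $Y\in\mathcal Y$ of degree $\ell$ and $\iota\in\{0,1\}$, set
$$
\nu=\ell+\tfrac N2-1\geq1,\qquad X_{Y,\iota}=\{\bu\in X:\ u_\iota=f(r)Y(\omega)\text{ for some }f,\ u_{1-\iota}=0\}.
$$
On $X_{Y,\iota}$ we have $\II=(-1)^{\nu+\iota}$. These spaces are orthogonal for $\|\cdot\|_A$ on every annulus $A$ and are invariant under $U_s$, so $X$ is their Hilbert sum. Likewise $\GG$ is the Hilbert sum of the spaces $\GG_{Y,\iota}=\{(gY,(-1)^\iota gY):g\in L^2(0,\infty)\}$. Since $V$ is radial and independent of time, both $\RR_0$ and $\RR_V$ send $X_{Y,\iota}$ into $\GG_{Y,\iota}$.

For $\bu\in X_{Y,\iota}$ write $S_V\bu=r^{-\frac{N-1}2}w(t,r)Y(\omega)$. Then $w$ has the parity of $\iota$ in $t$, and
$$
\pa_t^2w-\pa_r^2w+qw=0\quad\text{for }r>|t|,\qquad q=\frac{\nu^2-\frac14}{r^2}+V,\qquad M:=\sup_{r>0}r^2|q|<\infty .
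$$
For data in $\HH$, \eqref{energy} and the radial Sobolev inequality show that $w$ is continuous, with $|w|\lesssim r^{1/2}\|\bu\|_\HH$. We apply this to each $\phi_k\bu$ whose support meets $\{r-|t|\leq|x|\leq r+|t|\}$. With Lemma \ref{le:X}(ii) we obtain, for $\bu\in X_{Y,\iota}$ and $R>0$,
\begin{align}
|w(t,r)|&\leq C_R\,r^{3/4}\|\bu\|_X&&\text{for }r>R+|t|,\label{wfar}\\
|w(t,r)|&\lesssim r^{1/2}\sum_{|k-\log r|\leq3}a_k&&\text{for }|t|\leq r/2.\label{wnear}
\end{align}

\begin{lemma}[Non-radiative solutions are polynomials in time]\label{le:poly}
If $\bu\in\NN_V\cap X_{Y,\iota}$, then $w$ is a polynomial in $t$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Integration along characteristics.} Consider first any $\bu\in\HH\cap X_{Y,\iota}$, and let $gY$ be the first component of $\RR_V\bu$. By \eqref{radiation} and $|w|\lesssim r^{1/2}$, we have $(\pa_tw-\pa_rw)(t,t+\cdot)\to\sqrt2\,g$ in $L^2_{\rm loc}(0,\infty)$ as $t\to+\infty$. Since $(\pa_t+\pa_r)(\pa_tw-\pa_rw)=-qw$, it follows that, almost everywhere in $\{r>|t|\}$,
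$$
(\pa_tw-\pa_rw)(t,r)=\sqrt2\,g(r-t)+\int_0^\infty(qw)(t+\tau,r+\tau)\,d\tau .
$$
This identity extends to all $\bu\in X_{Y,\iota}$, by approximating $\bu$ with $\chi_n\bu$ and using \eqref{wfar}. If $\RR_V\bu=0$ then $g=0$. Reversing time as well, we find that $z=w$ satisfies
\begin{equation}\label{char}
(\pa_rz\mp\pa_tz)(t,r)=-\int_0^\infty(qz)(t\pm\tau,r+\tau)\,d\tau .
\end{equation}

\textbf{Step 2.} \emph{Time derivatives decay faster.} Fix $R>0$ and work in $\{r>R+|t|\}$, a region which contains the half-lines appearing in \eqref{char}. Suppose that $z$ is continuous, satisfies \eqref{char}, and $|z|\leq Br^\alpha$ with $\alpha<1$. Then the right-hand sides of \eqref{char} are continuous, so $z$ is $C^1$, and
\begin{equation}\label{gain}
|\pa_tz|,\ |\pa_rz|\leq\frac{MB}{1-\alpha}\,r^{\alpha-1}.
\end{equation}
As $q$ does not depend on $t$, differentiation under the integral sign shows that $\pa_tz$ also satisfies \eqref{char}. By \eqref{wfar} and induction, $\pa_t^kw$ satisfies \eqref{char} and is $O(r^{3/4-k})$, for every $k$.

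\textbf{Step 3.} \emph{Vanishing.} Choose $k\geq1$ such that $\beta=k-\frac34$ satisfies $\beta(\beta+1)>M$. Let $z=\pa_t^kw$, and let $B<\infty$ be the supremum of $r^\beta|z|$ on $\{r>R+|t|\}$. Integrating the bound \eqref{gain} on $\pa_rz$ from $r=\infty$ gives $B\leq MB/(\beta(\beta+1))$. Hence $B=0$. Since $k$ does not depend on $R$, we conclude that $\pa_t^kw=0$ for $r>|t|$.
\end{proof}

\begin{lemma}[Polynomial solutions]\label{le:ode}
Let $\bu\in X_{Y,\iota}\setminus\{0\}$, and assume that $w$ is a polynomial of degree $m$ in $t$.
\begin{itemize}
\item[(i)] If $\ell\leq1$, then $\bu\in\ZZ\times\ZZ$.
\item[(ii)] If $\ell\geq2$, then $m=\nu$, the integer $\nu+\iota$ is even, and $\bu$ is unique up to a constant factor. Moreover $\bu$ has infinite energy near the origin and near infinity, and does not vanish identically on any annulus.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w=r^{1/2}\sum_{j\leq m}t^jf_j(r)$, where only indices $j\equiv\iota\bmod2$ occur and $f_m\neq0$. Then
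\begin{equation}\label{chain}
L_\nu f_j=-(j+1)(j+2)f_{j+2},\qquad L_\nu=-\pa_r^2-\frac1r\pa_r+\frac{\nu^2}{r^2}+V .
\end{equation}
By \eqref{wnear} and the equivalence of norms on polynomials of degree at most $m$,
\begin{equation}\label{fj}
r^j|f_j(r)|\lesssim\sum_{|k-\log r|\leq3}a_k\lesssim\langle\log r\rangle^{1/2}.
\end{equation}
By \eqref{chain}, $r^j|(r\pa_r)^2f_j|\lesssim\langle\log r\rangle^{1/2}$, and hence also $r^{j+1}|f_j'|\lesssim\langle\log r\rangle^{1/2}$.

In the variable $\sigma$, the equation $L_\nu f=0$ reads $\pa_\sigma^2f=(\nu^2+r^2V)f$, and $r^2V$ decays exponentially as $\sigma\to\pm\infty$. So at each end it has a basis of solutions behaving like $r^\nu$ and $r^{-\nu}$, with the corresponding behaviour of the derivatives. Let $f^*$ be the solution with $f^*\sim r^{-\nu}$ at infinity. It is $O(r^\nu)$ at the origin exactly when $r^{1-N/2}f^*Y$ belongs to the kernel of $-\Delta+V$ in $\dot H^1$. By \eqref{kernel}, this happens if and only if $\ell\leq1$. Since $L_\nu f_m=0$, the bound \eqref{fj} at infinity shows that
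$$
f_m=cf^*\quad\text{with }c\neq0,\qquad m\leq\nu .
$$

(i) Suppose $m\geq2$. By \eqref{chain} and Green's formula,
$$
-m(m-1)\int_a^bf_m^2\,r\,dr=\Big[r\big(f_{m-2}f_m'-f_mf_{m-2}'\big)\Big]_a^b .
$$
The boundary term is $O(a^{\nu-m+2}\langle\log a\rangle^{1/2})$ as $a\to0$ and $O(b^{-\nu-m+2}\langle\log b\rangle^{1/2})$ as $b\to\infty$. Both tend to $0$, so $f_m=0$, a contradiction. Hence $m=\iota$ and $u_\iota=c\,r^{1-N/2}f^*Y\in\ZZ$.

(ii) Here $f^*\sim c'r^{-\nu}$ at the origin with $c'\neq0$, so \eqref{fj} also forces $m\geq\nu$. Thus $m=\nu\equiv\iota\bmod2$. Two such solutions with the same constant $c$ differ by a polynomial solution of lower degree, which must then vanish. This proves uniqueness. Next, $r^\nu|f_\nu|$ has nonzero limits at $0$ and $\infty$. By \eqref{fj}, $a_k$ tends to $0$ at neither end, so the energy is infinite at both (for $\ell\neq0$ the gradient controls the Hardy term on each annulus). Finally, if $f_\iota$ vanished on an interval, then so would $f^*$ by \eqref{chain}, which is impossible.
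\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:free}, $\RR_0$ maps $X_{Y,\iota}$ onto $\GG_{Y,\iota}$. When $\nu+\iota$ is even, its kernel $X_0\cap X_{Y,\iota}$ is a line. The compact perturbation $\RR_V:X_{Y,\iota}\to\GG_{Y,\iota}$ is then Fredholm of index $1$, so that
\begin{equation}\label{index}
\NN_V\cap X_{Y,\iota}\neq\{0\}\qquad\text{if }\nu+\iota\text{ is even}.
\end{equation}
For $\ell\geq2$, \eqref{index} and Lemmas \ref{le:poly} and \ref{le:ode} prove (i). They also show that $\NN_V\cap(X_{Y,0}\oplus X_{Y,1})$ is spanned by $\Theta_Y$.

For $\ell\leq1$, the two lemmas give $\NN_V\cap X_{Y,\iota}\subset\ZZ\times\ZZ$. Conversely, if $(Z_0,Z_1)\in(\ZZ\times\ZZ)\cap\HH$, the solution is $Z_0+tZ_1$, and $\Eo=0$ because $|x|\nabla Z_1\in L^2$. This leaves only $(0,\Lambda W)$ when $N=4$. In that case $\nu=\iota=1$, and the nonzero element given by \eqref{index} has to be a multiple of $(0,\Lambda W)$. So $\ZZ\times\ZZ\subset\NN_V$ in all cases.

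As $\NN_V$ is the Hilbert sum of the spaces $\NN_V\cap X_{Y,\iota}$, we have $\NN_V=\NN$. Now \eqref{main} is Proposition \ref{pr:general}.
\end{proof}

\begin{proof}[Proof of the estimates in Corollaries \ref{co:radial} and \ref{co:nonradial}]
If $N\geq6$ and $\bZ\in\KK$, then $a_k(\bZ)\lesssim e^{-|k|}$. By Lemma \ref{le:X}(ii), $\langle\cdot,\bZ\rangle_\HH$ is a bounded linear form on $X$. So for every even $N\geq4$, $\Pi$ is a bounded projection of $X$ onto $\KK$. For radial $\bu$ we deduce
$$
\|\bu-\Pi\bu\|_X\approx d_X(\bu,\KK)=d_X(\bu,\NN)\approx\sqrt{\Eo},
$$
and \eqref{radial} follows from Lemma \ref{le:X}(i) and (ii).

For Corollary \ref{co:nonradial}(i), note that $\Theta_Y^\co=0$ for all $Y$. Hence $\Theta^\co\in(\ZZ\times\ZZ)\cap\HH$ for every $\Theta\in\NN$. It remains to use $\|\bu^\co-\Theta^\co\|_\HH\lesssim\|\bu-\Theta\|_X$ and \eqref{main}.
\end{proof}

\section{Channels of energy around a multisoliton}\label{se:multi}

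We prove a more general statement. Let $Q^1,\dots,Q^J$ be admissible, and set
$$
Q_\bl(t,x)=\sum_{j=1}^J\lambda_j^{-2}Q^j(t/\lambda_j,x/\lambda_j),\qquad Q^{[j]}(t,x)=\lambda_j^2Q_\bl(\lambda_jt,\lambda_jx).
$$
Theorem \ref{th:multi} is the case $Q^j=V$, $\CC_j=\Pi_\NN$ of the following result.

\begin{proposition}\label{pr:multi}
For each $j$, let $\CC_j$ be a bounded operator from $X$ to a Hilbert space, bounded below on $\NN_{Q^j}$. There is $\gamma^*>0$ such that, uniformly for $\gamma\leq\gamma^*$ and $\bu\in X$,
$$
\|\RR_{Q_\bl}\bu\|_\GG+\sum_{j=1}^J\|\CC_j\bu^{[j]}\|\approx\|\bu\|_{X_\bl}.
$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Scaling and the upper bound.} Let $\tilde U_sg(\eta,\omega)=e^{s/2}g(e^s\eta,\omega)$. This is a unitary group on $\GG$ which tends weakly to $0$ as $|s|\to\infty$. By \eqref{radiation}, $\RR_0U_s=\tilde U_s\RR_0$, and $\DD$ sends $e^{\frac{N+2}2s}f(e^st,e^sx)$ to $\tilde U_s\DD f$. Let $s_j=\log\lambda_j$. Rescaling each term of the potential in \eqref{defR} gives
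\begin{equation}\label{sumR}
\RR_{Q_\bl}\bu=\RR_0\bu-\sum_{j=1}^J\tilde U_{-s_j}g^j,\qquad g^j=\DD\big(Q^jS_{Q^{[j]}}\bu^{[j]}\big).
\end{equation}
The $L^1L^N$ norm is invariant under the scaling of potentials, so the $Q^{[j]}$ are bounded in $L^1L^N$ uniformly in $\bl$. The upper bound follows from Lemma \ref{le:compact}(i) and Proposition \ref{pr:free}.

\textbf{Step 2.} \emph{The weak limits vanish.} If the lower bound fails, there are $\bl_n$ with $\gamma_n\to0$, and $\bu_n$, such that
$$
\|\bu_n\|_{X_{\bl_n}}=1,\qquad\RR_{Q_{\bl_n}}\bu_n\to0,\qquad\CC_j\bu_n^{[j]}\to0\quad(1\leq j\leq J).
$$
Along a subsequence, $\bu_n^{[j]}\rightharpoonup\bv^j$ in $X$ for each $j$. Since $\mu^{-2}\langle x/\mu\rangle^{-4}\leq\min(\mu^{-2},\mu^2|x|^{-4})$, we have $Q_n^{[j]}\to Q^j$ uniformly on compact subsets of $\Omega$. By Lemma \ref{le:compact}(ii), $g_n^j\to\DD(Q^jS_{Q^j}\bv^j)$ strongly in $\GG$. Applying $\tilde U_{s_{j,n}}$ to \eqref{sumR} gives
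\begin{equation}\label{limit}
\RR_0\bu_n^{[j]}-g_n^j-\sum_{i\neq j}\tilde U_{s_{j,n}-s_{i,n}}g_n^i\longrightarrow0\quad\text{in }\GG .
\end{equation}
Each term of the sum tends weakly to $0$, because $g_n^i$ converges strongly and $|s_{j,n}-s_{i,n}|\to\infty$. Hence $\RR_{Q^j}\bv^j=0$. As also $\CC_j\bv^j=0$, \eqref{withC} shows that $\bv^j=0$.

\textbf{Step 3.} \emph{Contradiction.} We now know that $g_n^i\to0$ for every $i$, so $\RR_0\bu_n^{[j]}\to0$ strongly by \eqref{limit}. Since $\RR_{Q^j}-\RR_0$ is compact and $\bu_n^{[j]}\rightharpoonup0$, also $\RR_{Q^j}\bu_n^{[j]}\to0$. By \eqref{withC}, $\|\bu_n^{[j]}\|_X\to0$ for every $j$, which contradicts the normalisation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:multi}]
Let $\bZ_0=(\Lambda W,0)$ and $\bZ_1=(0,\Lambda W)$, and let $\bu_{\rm rad}$ denote the spherical average of $\bu$. The operator
$$
\CC\bu=\big(\langle\bu,\bZ_0\rangle_\HH,\ \langle\bu,\bZ_1\rangle_\HH,\ \bu-\bu_{\rm rad}\big)\in\R^2\times X
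$$
is bounded on $X$. It is bounded below on $\NN$, because the radial elements of $\NN$ are those of $\KK$. We have $\CC\bv^{[j]}=0$ for all $j$, so Proposition \ref{pr:multi} gives $\|\RR_{V_\bl}\bv\|_\GG\approx\|\bv\|_{X_\bl}$.

Write $\bu-\bv=\sum_{j,\iota}c_{j,\iota}U_{-s_j}\bZ_\iota$. As $\gamma\to0$, the Gram matrix in $\HH$ of the $U_{-s_j}\bZ_\iota$ tends to an invertible diagonal matrix. Therefore
$$
\max|c_{j,\iota}|\lesssim\max|\langle\bu^{[j]},\bZ_\iota\rangle_\HH|\lesssim\|\bu\|_{X_\bl}.
$$
By scaling and Lemma \ref{le:inter}, $\|\RR_{V_\bl}(\bu-\bv)\|_\GG\lesssim\gamma^\theta\|\bu\|_{X_\bl}$. Both inequalities follow from the triangle inequality.
\end{proof}

\appendix

\section{Counter-examples}\label{ap:counter}

\begin{proof}[Proof of the optimality in Corollary \ref{co:radial}]
Let $\bh$ be $(r^{1-N/2},0)$ if $N\equiv2\bmod4$, and $(0,r^{-N/2})$ if $N\equiv0\bmod4$, so that $\bh\in X_0$. Take $\psi\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$, and set $\bu=\psi(\sigma/\log R)\,\bh$. For $|\log R|$ large, $\bu$ vanishes on $A_0$ and equals $\bh$ on $\{R<|x|<2R\}$. By \eqref{product} and \eqref{main},
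$$
0<\Eo\lesssim\|\bu\|_X^2\lesssim|\log R|^{-1}.
$$
Each element of $\KK$ has bounded energy on the annuli $A_k$, uniformly in $k$. Hence $\|\Pi\bu\|_{\{R<|x|<2R\}}\lesssim\|\bu\|_X$, which is small. The energy of $\bv=\bu-\Pi\bu$ on $\{R<|x|<2R\}$ is thus bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:nonradial}(ii)]
Let $\iota=0$ in the first case and $\iota=1$ in the second, and let $X^\iota=\{\bu\in X:u_{1-\iota}=0\}$. By Lemma \ref{le:X}(iii), $\HH\cap X^\iota$ is dense in $X^\iota$. So the closure $\bar E$ of $E$ in $X$ has finite codimension in $X^\iota$. The space $X^\iota$ contains infinitely many $\Theta_Y$, namely those with $\nu\equiv\iota\bmod2$. Hence $\bar E$ contains a nonzero finite linear combination $\Theta$ of them. By Lemma \ref{le:ode}(ii) and orthogonality, $\Theta$ has positive energy on $\{a<|x|<b\}$. Take $\bu_n\in E$ converging to $\Theta$ in $X$. Their energies on this annulus tend to that of $\Theta$, while $\Eo\to0$ by \eqref{main}. It remains to normalise.
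\end{proof}

\section{An interaction estimate}\label{ap:inter}

We use the notation of Section \ref{se:multi} with $Q^j=V$, and write $V_\mu=\mu^{-2}V(\cdot/\mu)$.

\begin{lemma}\label{le:inter}
If $N\geq6$ is even and $\gamma$ is small, then $\|\RR_{V^{[j]}}\bZ_\iota\|_\GG\lesssim\gamma^\theta$ for $1\leq j\leq J$ and $\iota\in\{0,1\}$.
\end{lemma}

\begin{proof}
For a function $G$ of $x$,
$$
\|t^\iota G\ind_\Omega\|_{L^1L^2}\lesssim\Sigma_\iota(G):=\sum_{k\in\mathbb Z}e^{(1+\iota+\frac N2)k}\sup_{A_k}|G| .
$$
Let $F$ be smooth and equal to $\Lambda W$ for large $r$. The function $t^\iota F$ has zero outer energy. By \eqref{energy}, its initial data $\mathbf F$ satisfy
\begin{equation}\label{approx}
\|\RR_{V^{[j]}}\mathbf F\|_\GG\lesssim\Sigma_\iota\big((-\Delta+V^{[j]})F\big).
\end{equation}
For $F=\Lambda W$, the function $(-\Delta+V^{[j]})F$ is the sum of the $V_\mu\Lambda W$ with $\mu=\lambda_i/\lambda_j$, $i\neq j$. Using $|V_\mu\Lambda W|\lesssim\mu^2(\mu+r)^{-4}\langle r\rangle^{2-N}$ and summing geometric series in the regions $r\leq\min(1,\mu)$ and $r\geq\max(1,\mu)$, we get
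$$
\Sigma_\iota(V_\mu\Lambda W)\lesssim
\begin{cases}
\mu^2\sum_{\mu\leq e^k\leq1}e^{(\frac N2-3+\iota)k}&\text{if }\mu\leq1,\\[3pt]
\mu^{-2}\sum_{1\leq e^k\leq\mu}e^{(3+\iota-\frac N2)k}&\text{if }\mu\geq1.
\end{cases}
$$
This is $O(\gamma^\theta)$, except when $N=8$, $\iota=1$ and $i=j-1$, where it is $O(\mu^{-2}\log\mu)$.

To remove this logarithm, let $N=8$ and $\mu=\lambda_{j-1}/\lambda_j$. We have $\Lambda W=d\,r^{-6}+O(r^{-8})$ at infinity for some constant $d$. Set
$$
b=-\tfrac18V(0)\,d\,\mu^{-2}r^{-4}\big(1-\chi(r)\big)\chi(2r/\mu),
$$
which is supported in $\{1\leq r\leq\mu\}$. Since $-\Delta r^{-4}=8r^{-6}$ and $V_\mu=\mu^{-2}(V(0)+O(r^2/\mu^2))$,
$$
|-\Delta b+V_\mu\Lambda W|\lesssim\mu^{-2}r^{-6}\big(r^{-2}+r^2\mu^{-2}\big)\qquad\text{for }1\leq r\leq\mu .
$$
Thus $\Sigma_1(-\Delta b+V_\mu\Lambda W)\lesssim\mu^{-2}$. Moreover $\Sigma_1(V^{[j]}b)\lesssim\mu^{-2}\sum_ke^{2k}\sup_{A_k}|V^{[j]}|\lesssim\mu^{-2}$. By \eqref{approx} with $F=\Lambda W+b$, we obtain $\|\RR_{V^{[j]}}(0,\Lambda W+b)\|_\GG\lesssim\gamma^2$. Finally $(0,r^{-4})\in X_0$, so \eqref{product} gives $\sup_s\|U_s(0,b)\|_X\lesssim\mu^{-2}$. The upper bound in Proposition \ref{pr:multi} then yields $\|\RR_{V^{[j]}}(0,b)\|_\GG\lesssim\gamma^2$, and the lemma follows by subtraction.
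\end{proof}

\end{document}
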